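# Asymptotic Normality of Honest Random Forests in Every Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Confidence intervals for random forests rest on central limit theorems that require a fixed number of covariates, a very small subsample, or the hypothesis that the forest is asymptotically linear. We remove these requirements. If the covariate distribution is comparable to a product measure, every honest forest of axis-aligned trees of moderate depth is asymptotically normal after normalization by its weights, provided that its leaves have probability at least $n^{-0.94}$. The dimension and the splitting rule are arbitrary. Some such restriction is necessary: for leaves of probability $n^{-\beta}$ with $\beta>\beta_0=0.9517\ldots$, normality can fail in dimension $O(\log n)$. For binary covariates, $\beta_0$ is the exact threshold. We also give a variance estimator that needs only the forest weights.

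## 1. Introduction

A random forest (Breiman, 2001) estimates the regression function $m(x)=\mathbb E[Y\mid X=x]$ at a point $x\in\mathbb R^p$ by a weighted mean
$$\hat m=\sum_{i=1}^n \hat w_iY_i .$$
In an honest forest, each tree draws $s$ observations, places its splits with half of them, and averages responses from the other half. Wager and Athey (2018) proved that $\hat m$ is asymptotically normal when $p$ is fixed. Näf, Emmenegger, Bühlmann and Meinshausen (2023) extended this to responses in a Hilbert space.

Both proofs show that the forest is close to its Hájek projection, a sum of independent terms. They use a variance bound of order $(\log s)^{-p}$, which gives nothing when there are many covariates. Whether honest forests remain asymptotically normal in that case has, to our knowledge, been open.

We give two main results. First, normality holds in every dimension if the leaves are not too small, although the normalization must in general be random. Second, there is a critical leaf size below which normality can fail.

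### 1.1 Contributions

Like Näf et al. (2023), we treat a forest as a single Hilbert space-valued U-statistic, scaled by one Hilbert norm. They place the response in the Hilbert space. We place the *weight function* there: the map $K$ that tells us how much weight a new observation would receive, viewed as an element of $L^2(P_X)$. We do not linearize $K$. Instead, we use two properties of it.

The first is geometric. The function $K$ is a mixture of indicators of boxes with a common point. Theorem 1 is a dimension-free reverse Hölder inequality for such mixtures. It implies that no observation dominates the forest, and it is the source of the threshold.

The second is that $K$ is an average of nonnegative functions of small subsamples. Its value at any point can therefore depend strongly on only a few observations.

Combining these properties with Stein's method gives asymptotic normality (Theorem 2) and confidence intervals (Theorem 4). Proposition 3 shows that a deterministic normalization need not exist. Theorem 5 shows that normality can fail above $\beta_0$. For general covariates and test points, the exponents $0.94<\beta\le\beta_0$ remain undecided.

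### 1.2 Previous Work

Mentch and Hooker (2016) and Peng, Coleman and Mentch (2022) prove limit theorems for subsampled ensembles under assumptions on the variance of the Hájek projection. Wager and Athey (2018) verify such an assumption in fixed dimension, and Athey, Tibshirani and Wager (2019) build on their bound. Recent normality results of Kundu and Linero (2026) and Qiu et al. (2026) also proceed by reduction to that theory. In high dimension, Syrgkanis and Zampetakis (2020) obtain normality for sparse models with binary covariates and $s=o(\sqrt n)$, while Chi et al. (2022) and Klusowski and Tian (2024) prove consistency.

Several tools below come from elsewhere. Lemma 9 is a variant of the level-$k$ inequalities (O'Donnell, 2014). Lemma 11(a) is the familiar leave-one-out analogue of the Skorokhod isometry. Its use within Stein's method follows the pattern of Malliavin–Stein arguments (Nourdin and Peccati, 2012). The case of Theorem 1 in which the common point is a vertex can also be derived from the entropy inequality of Wu (2000). The mechanism behind Theorem 5 is the freezing transition of the random energy model (Derrida, 1981).

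*Outline:* Section 2 introduces the forest and its weight function. Section 3 states the assumptions and main results, and Section 4 applies them to greedy trees. Section 5 concludes. All proofs are in Appendix A.

## 2. Background

### 2.1 Notation

The observations $Z_1,\dots,Z_n$ are i.i.d. Each contains a covariate $X_i\in\mathbb R^p$, a response $Y_i\in\mathbb R$, and possibly further variables. The dimension, the distribution, the test point $x$ and the algorithm may all depend on $n$. We put $\varepsilon_i=Y_i-m(X_i)$ and $\sigma^2(z)=\operatorname{Var}(Y\mid X=z)$.

The norm of $L^2(P_X)$ is $\|\cdot\|$. For vectors, $|\cdot|$, $|\cdot|_1$ and $|\cdot|_\infty$ are the Euclidean, sum and maximum norms. Finally, let $\varphi(t)=t\log t-t+1$ and
$$\gamma_0=\sup_{0<y<1}\frac{\varphi(y^2)}{1-y}=1.0507\ldots,\qquad \beta_0=\frac1{\gamma_0}=0.9517\ldots$$

### 2.2 Honest Forests and Their Weight Function

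A tree draws disjoint index sets $\mathcal B$ and $\mathcal I$ of size $s/2$ uniformly at random. It builds a partition from the observations in $\mathcal B$. Let $L$ be the leaf containing $x$, and let $\mathbb E_*$ denote expectation over the randomness of the tree, given the data. As usual, we study the forest with infinitely many trees. Its weights are
$$\omega_j=\mathbb E_*\frac{\mathbf 1\{j\in\mathcal I,\ X_j\in L\}}{\#\{i\in\mathcal I:X_i\in L\}},\qquad \hat w_j=\frac{\omega_j}{\sum_i\omega_i},$$
with $0/0=0$. Every observation helps to build some trees, so the weights depend on the responses.

Let $\mathcal I'$ be $\mathcal I$ with one random element removed, and put
$$U=\mathcal B\cup\mathcal I',\qquad T(z)=\frac{s}{2n}\,\frac{\mathbf 1\{z\in L\}}{1+\#\{i\in\mathcal I':X_i\in L\}}.$$
The weight function $\mathbb E_*T$ is a U-statistic with values in $L^2(P_X)$. Conditioning on $j\in\mathcal I$ gives
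$$\omega_j=\mathbb E_*[T(X_j)\mid j\notin U].\tag{1}$$

## 3. Theoretical Development

### 3.1 Forest Construction and Data

Fix $\delta,C_0>0$ and $\beta\in(0,1)$. We make the following assumptions on the forest.

- **(F1)** (*Honesty*) The partition depends only on $(Z_i)_{i\in\mathcal B}$ and on independent auxiliary randomness.
- **(F2)** (*Axis-aligned leaves*) $L$ is a product of intervals, at most $D=n^{o(1)}$ of which differ from $\mathbb R$.
- **(F3)** (*Subsampling*) $2\le s\le n^{1-\delta}$.
- **(F4)** (*Leaf probability*) $\mathbb P(P_X(L)<n^{-\beta})\le n^{-4}$.

Trees whose splits leave a fixed fraction of the points on each side have depth $O(\log n)$ and satisfy (F2). Section 4 derives (F4) from a minimum leaf size. For the data, we assume:

- **(D1)** $P_X$ has a density with values in $[1/C_0,C_0]$ with respect to some product probability measure on $\mathbb R^p$.
- **(D2)** $\sigma^2(X)\ge1/C_0$ and $\mathbb E[e^{|\varepsilon|/C_0}\mid X]\le2$.

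Call $x$ *extreme* if, for each $k$, the $k$th covariate is either almost surely at least $x_k$ or almost surely at most $x_k$. With binary covariates, every test point in $\{0,1\}^p$ is extreme. The last assumption is:

- **(T)** Either $\beta\le0.94$, or $x$ is extreme and $\beta<\beta_0$.

### 3.2 A Reverse Hölder Inequality

**Theorem 1.** *Let $\gamma=1.063$. There is an absolute constant $r>2$ with the following property. Let $M=\int\mathbf 1_B\,\pi(dB)$, where $\pi$ is a finite measure on boxes $B\subset[0,1]^p$ that contain a common point and have volume at least $v$. Then*
$$\int M^r\le v^{-\gamma(r-2)/2}\Big(\int M^2\Big)^{r/2}.$$
*If the common point is a vertex of the cube, the same holds for every $\gamma>\gamma_0$, with $r$ depending only on $\gamma$.*

For $v=n^{-\beta}$ and $\beta\gamma<1$, this is a Lyapunov condition for the weight function.

### 3.3 Asymptotic Normality

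Define
$$\bar m=\sum_i\hat w_i\,m(X_i),\qquad \tau^2=\sum_i\hat w_i^2\sigma^2(X_i).$$

**Theorem 2.** *Under (F1)–(F4), (D1), (D2) and (T), for every sequence of dimensions $p$,*
$$\frac{|\hat w|_\infty}{|\hat w|}\xrightarrow{p}0\qquad\text{and}\qquad\frac{\hat m-\bar m}{\tau}\xrightarrow{D}N(0,1).$$

In fixed dimension, the known theorems use a deterministic scale. This is no longer possible here.

**Proposition 3.** *There are a forest and a distribution satisfying the assumptions of Theorem 2, with $m\equiv0$, such that $\hat m/\sigma_n$ does not converge to $N(0,1)$ for any deterministic sequence $\sigma_n>0$.*

### 3.4 Variance Estimation

Let $\hat\tau^2=\sum_i\hat w_i^2(Y_i-\hat m)^2$, and let $z_\alpha$ be the $1-\alpha/2$ quantile of $N(0,1)$.

**Theorem 4.** *Assume the conditions of Theorem 2 and $|m|\le C_0$. Then*
$$\liminf_n\mathbb P\big(|\hat m-\bar m|\le z_\alpha\hat\tau\big)\ge1-\alpha .$$
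*If moreover*
$$\sum_i\hat w_i\,|m(X_i)-m(x)|=o_p(\tau),\tag{2}$$
*then $(\hat m-m(x))/\hat\tau\xrightarrow{D}N(0,1)$.*

The first statement needs no smoothness or sparsity. Condition (2) is the usual undersmoothing requirement. It must be checked for the model at hand, as in Corollary 7.

### 3.5 The Threshold

**Theorem 5.** *Let $\beta_0<\beta<\beta'<1$ and $s\sim n^{\beta'}$. Let $Y$ be a random sign independent of $X$. There is a forest satisfying (F1)–(F4) in dimension $p=O(\log n)$ such that neither $\hat m/\tau$ nor $\hat m/\hat\tau$ converges to $N(0,1)$. The covariates may be taken uniform on $[0,1]^p$, or independent and binary.*

Theorems 2 and 5 thus identify the critical exponent for binary covariates. For continuous covariates they locate it in $[0.94,\,0.952]$.

## 4. Application: Greedy Forests with Many Covariates

**Corollary 6.** *Assume (F1), (F3), (D1) and (D2). Suppose that the splits are axis-aligned, that the depth is at most $D=n^{o(1)}$, and that each leaf contains at least $\kappa\ge10D\log(np)$ observations from $\mathcal B$. If $16s/\kappa\le n^{\beta}$ for some $\beta$ satisfying (T), then Theorem 2 applies, and so does Theorem 4 when $|m|\le C_0$.*

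In particular, every $s\le n^{0.94}$ is allowed. The splitting criterion is arbitrary and may use a multivariate response. The corollary therefore covers the criterion of the Distributional Random Forest, with $Y$ any real function of that response satisfying (D2).

The next result has no condition left to verify.

**Corollary 7.** *Let $X$ be uniform on $\{0,1\}^p$, let $x\in\{0,1\}^p$, and assume (D2). Let $m(z)=\sum_{k\in S}\theta_kz_k$, with a fixed number of fixed nonzero coefficients. Suppose $s\sim n^\beta$ with $\beta<\beta_0$, and $\log p\le n^{\beta'}$ with $\beta'<\beta$. Grow honest trees by the CART criterion over all coordinates, subject to maximum depth $D=\lceil\log_2n\rceil$ and minimum leaf size $\lceil10D\log(np)\rceil$. Then*
$$\mathbb P\big(|\hat m-m(x)|\le z_\alpha\hat\tau\big)\to1-\alpha.$$

## 5. Conclusion

Honest forests do not need to be asymptotically linear in order to be asymptotically normal. Under (D1), leaves of probability at least $n^{-0.94}$ suffice in every dimension, and the exponent cannot be raised beyond $0.9517\ldots$.

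We have not determined the exact threshold at non-extreme test points. Assumption (F1) also excludes rules that consult the covariates of the estimation half, which some fixed-dimensional results permit.

## Appendix A. Derivations and Proofs

**Preliminaries.** Write $\operatorname{Ent}(f)=\int f\log f-\int f\,\log\int f$. We use three standard facts.

1. Under a product measure, $\operatorname{Ent}(f)\le\sum_k\int\operatorname{Ent}_k(f)$, where $\operatorname{Ent}_k$ acts on the $k$th coordinate (Boucheron, Lugosi and Massart, 2013, Chapter 4).
2. Let $\zeta_i$ be independent and centered, with $|\zeta_i|\le1$ and variance at most $2\rho$. For $q\ge2$, the $L^q$ norm of $\sum_i a_i\zeta_i$ is at most $C\sqrt q\,|a|$, and at most $Cq(|a|_\infty+\sqrt\rho\,|a|)$. These are the moment forms of Hoeffding's and Bernstein's inequalities.
3. For such variables, the $L^q$ norm of $\sum_{i\ne k}a_{ik}\zeta_i\zeta_k$ is at most four times that of $\sum_{i\ne k}a_{ik}\zeta_i\zeta_k'$, where $\zeta'$ is an independent copy (Vershynin, 2018, Theorem 6.1.1).

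### A.1 Proof of Theorem 1

**Lemma 8.** *Let $\gamma$ be as in Theorem 1 and let $r>2$ be close enough to $2$. If $M=\sum_B\pi_B\mathbf 1_B$ is a finite mixture of closed subintervals of $[0,1]$ containing a point $x$, then*
$$\operatorname{Ent}(M^r)\le\gamma\sum_B\pi_B\log\frac1{|B|}\int_BM^{r-1}.$$

**Proof.** By adding a vanishing multiple of $\mathbf 1_{[0,1]}$, we may assume $M>0$. For a closed interval $J\ni x$, let $\mu_J$ be the average of $M^r$ on $J$, and put
$$H(J)=\gamma\sum_B\pi_B\log\frac{|J|}{|B\cap J|}\int_{B\cap J}M^{r-1}-\int_JM^r\log\frac{M^r}{\mu_J}.$$
This is continuous in the endpoints of $J$, with $H(\{x\})=0$.

We will show that every nondegenerate $J$ has an end that can be moved towards $x$ so that the one-sided derivative of $H$ is nonpositive. Then, for every $\epsilon>0$, the function $H(J)+\epsilon|J|$ is minimized only at $\{x\}$. This gives $H([0,1])\ge0$, which is the assertion.

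By homogeneity, assume $\mu_J=1$. Let $b_B=|B\cap J|/|J|$, and let $k_B$ be the average of $M^{r-1}$ on $B\cap J$. Consider an end $e\ne x$ of $J$, and put $y=M(e)=\sum_{B\ni e}\pi_B$. Moving $e$ inward decreases $H$ at the rate
$$\gamma\Big(1-\sum_{B\ni e}\pi_B\,\tilde k_B\Big)-\varphi(y^r),\qquad \tilde k_B=k_B-y^{r-1}\log\frac1{b_B}.$$

*Claim: this rate is nonnegative if*

- *(i) $y\le1$ and $\tilde k_B\le1$ for all $B\ni e$; or*
- *(ii) $\gamma=1.063$, $y\le0.93$, and $\tilde k_B\le1.061$ for all $B\ni e$.*

For (i), note that $\varphi(y^r)/(1-y)$ converges uniformly to $\varphi(y^2)/(1-y)\le\gamma_0<\gamma$ as $r\downarrow2$.

For (ii), it suffices that $g(y)=1.063(1-1.061y)-\varphi(y^2)$ is positive on $[0,0.93]$. Its derivative $-1.127843-4y\log y$ is concave, so $g$ decreases, increases, and decreases again. The local minimum lies in $(0.147,0.148)$ and exceeds $0.0016$, and $g(0.93)>0.004$. This proves the claim.

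It remains to find such an end. Hölder's inequality gives
$$k_B\le\big(\text{average of }M^r\text{ on }B\cap J\big)^{1-1/r}\le b_B^{-(1-1/r)}.\tag{3}$$

If $x$ is an end of $J$, the other end satisfies (i), since $M$ is monotone on $J$ and $b_B=1$ for every $B$ containing that end. This settles the vertex case.

Now suppose $x$ is interior to $J$. If $M>1$ at one end, then $M>1$ on that whole side of $x$, and $M<1$ at the other end. An interval containing the other end omits only points where $M>1$. So (i) holds there by (3).

We may therefore assume that both end values $y_L,y_R$ are at most one, and that the left side is at least as long as the right. The function
$$t\mapsto e^{t(1-1/r)}-y^{r-1}t$$
is convex and equals one at $t=0$. By (3), its value at $t=\log(1/b_B)$ bounds $\tilde k_B$. Since $\sqrt2-0.6\log2<1$ and $3-0.93\log9<1$, for $r$ near $2$ we obtain
$$\tilde k_B\le1\quad\text{if}\quad(y\ge0.6,\ b_B\ge\tfrac12)\quad\text{or}\quad(y\ge0.93,\ b_B\ge\tfrac19).\tag{4}$$

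If $y_L\ge0.6$, the left end satisfies (i) by (4). If $y_L<0.6$, it satisfies (ii), unless some interval $B_1$ containing it has $k_{B_1}>1.061$.

In that last case, (3) gives $b_{B_1}<8/9$. Every $B_2$ containing the right end then has $b_{B_2}\ge1/9$, because $B_1\cup B_2\supset J$. With $c=b_{B_1}+b_{B_2}-1\in[0,1]$, Hölder's inequality gives
$$b_{B_1}k_{B_1}+b_{B_2}k_{B_2}\le(1-c+2^rc)^{1/r}\le1.061(1+c).$$
The last step holds for $r$ near $2$ because $\max_c\sqrt{1+3c}/(1+c)=3/\sqrt8<1.061$. Thus $k_{B_2}\le1.061$. The right end now satisfies (ii) if $y_R\le0.93$, and (i) by (4) otherwise. ∎

**Proof of Theorem 1.** By approximation in $L^r$, it suffices to treat finite mixtures. Apply Lemma 8 on every coordinate fiber and tensorize. The logarithms of the side lengths of a box add up to the logarithm of its volume, so
$$\operatorname{Ent}(M^r)\le\gamma\log(1/v)\int M^r .$$
Jensen's inequality for $\log M^{2-r}$, under the density proportional to $M^r$, gives
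$$\frac{\operatorname{Ent}(M^r)}{\int M^r}\ge\frac{2\log\int M^r-r\log\int M^2}{r-2}.$$
The two inequalities together prove the theorem. ∎

### A.2 The Weight Function and Its Differences

We now work under the assumptions of Theorem 2, with $n$ large. We write $a\lesssim b$ if $a\le n^{o(1)}b$, where the factor is deterministic and uniform over data, indices and points.

**Reductions.** Represent the coordinates of the product measure in (D1) as quantile transforms of uniform variables. Intervals containing $x_k$ pull back, up to null sets, to closed intervals with a common point. If $x$ is extreme, this point can be taken in $\{0,1\}$. We may thus assume that $X$ has a density in $[1/C_0,C_0]$ on the unit cube, and that the leaves are boxes as in Theorem 1.

Truncate $\varepsilon$ at $C\log n$ and recenter it given $X$. For large $C$, this changes $\sigma$ by at most $n^{-3}$. With probability tending to one, it also changes every $\varepsilon_i$ by at most $n^{-3}$. The trees continue to use the original data. We may therefore assume that $\xi_i=\varepsilon_i/\sigma(X_i)$ satisfies $|\xi_i|\lesssim1$.

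**Deleting observations.** Put
$$\rho=\frac{s-1}{n},\qquad\zeta_i=\frac{\mathbf 1\{i\in U\}-\rho}{1-\rho},$$
so that $1-\zeta_i=\mathbf 1\{i\notin U\}/(1-\rho)$. For an index set $R$ with at most three elements, define
$$K^R(z)=\sigma(z)\,\mathbb E_*\Big[\big(T(z)\mathbf 1\{P_X(L)\ge n^{-\beta}\}+n^{-4}\big)\prod_{i\in R}(1-\zeta_i)\Big].$$
We write $K$, $K^j$ and $K^{jk}$ when $R$ is $\emptyset$, $\{j\}$ and $\{j,k\}$.

The function $K^R$ does not depend on $(Z_i)_{i\in R}$. It satisfies $K^R\ge\sigma n^{-4}/2$ and $K^{R\cup i}\le2K^R$. For $i\notin R$, let
$$\Delta_iK^R=K^R-K^{R\cup i}.$$
Applying $\Delta_i$ inserts the factor $\zeta_i$ in the expectation. Sums involving these differences always run over distinct indices outside $R$.

Set $w_j=K^j(X_j)$, $N=\sqrt n\|K\|$ and $N^j=\sqrt n\|K^j\|$. By (1) and (F4),
$$\mathbb E\sum_j|w_j-\sigma(X_j)\omega_j|\le Cn^{-3}.$$
Since $T\ge\mathbf 1_L/n$, we have $N\ge n^{-2}$ with probability tending to one. Hence
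$$\sum_j|w_j-\sigma(X_j)\omega_j|=O_p(N/n).\tag{5}$$

By (T), Theorem 1 applies with $\beta\gamma<1$. Fix $\Lambda=n^{-c}$, where $c>0$ is so small that
$$\Lambda\ge\rho^{1/4}\qquad\text{and}\qquad(1-\beta\gamma-2c)(r-2)\ge4c.$$
Call $M$ *admissible* if $M/\sigma$ is a mixture of boxes that contain the common point and have probability at least $n^{-\beta}$. Every $K^R$ is admissible. For admissible $M$, Theorem 1 and Markov's inequality give
$$\int M^2\,\mathbf 1\{M>\Lambda\sqrt n\|M\|/2\}\,dP_X\le C\Lambda^2\|M\|^2.\tag{6}$$

**Thin vectors.** Put $[a]=|a|_\infty+\sqrt\rho\,|a|$. Call a vector $d$ *thin* if
$$\sum_i|a_id_i|\lesssim[a]\quad\text{for all }a.$$
Averages of thin vectors are thin, and so is the sum of two. Taking $a=d$ shows that $|d|\lesssim1$.

Split a thin vector as $d=d'+d''$, where $d_i'=d_i\mathbf 1\{|d_i|>\sqrt\rho\}$. Taking $a$ to be the indicator of the support of $d'$ gives $|d'|_1\lesssim1+|d'|_1^{1/2}$. Taking $a=d''$ gives $|d''|^2\lesssim\sqrt\rho$. Thus
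$$|d'|_1\lesssim1,\qquad|d''|\lesssim\Lambda.\tag{7}$$

**Lemma 9.** *Let $V\in[0,2]$ be a function of the tree randomness with $\mathbb E_*V\ge e^{-\ell}$, where $\log n\le\ell\lesssim1$. Put*
$$d_i=\frac{\mathbb E_*[V\zeta_i]}{\mathbb E_*V},\qquad d_{ik}=\frac{\mathbb E_*[V\zeta_i\zeta_k]}{\mathbb E_*V}.$$
*Then $(d_i)$ is thin, and for every matrix $(a_{ik})$,*
$$\sum_k\Big(\sum_{i\ne k}|a_{ik}d_{ik}|\Big)^2\lesssim\max_k[a_{\cdot k}]^2 .$$

**Proof.** A uniform set of size $n\rho$ is a Bernoulli$(\rho)$ sample conditioned on an event of probability at least $1/(n+1)$. After reweighting by $V$, the law of $U$ therefore has density at most $2(n+1)e^\ell$ with respect to Bernoulli sampling. The reweighted mean of any function of $U$ is then at most $C$ times its $L^\ell$ norm under Bernoulli sampling.

Apply this to $\sum_i a_i\zeta_i$, with suitable signs. Bernstein's inequality gives the first assertion.

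For the second, apply it to $\sum_kb_k\zeta_k\sum_{i\ne k}a_{ik}\zeta_i$ with $|b|=1$. Decouple, use Hoeffding's inequality in the outer sum, and then use Minkowski's inequality in $L^{\ell/2}$. The $L^\ell$ norm is at most
$$C\sqrt\ell\,\max_k\Big\|\sum_{i\ne k}a_{ik}\zeta_i\Big\|_{L^\ell}\le C\ell^{3/2}\max_k[a_{\cdot k}].$$
Now optimize over $b$ and the signs of the $a_{ik}$. ∎

Lemma 9 applies to $K^R(z)$ at every point $z$. Choosing the columns $a_{\cdot k}$ to be suitable unit vectors and integrating yields
$$\sum_i\|\Delta_iK^R\|^2+\sum_{i\ne k}\|\Delta_i\Delta_kK^R\|^2\lesssim\|K^R\|^2.\tag{8}$$
The vector with entries $\delta_i=|1-N^i/N|$ is also thin, because
$$\delta_i\le\Big|1-\frac{\|K^i\|^2}{\|K\|^2}\Big|\le3\int\frac{K^2}{\|K\|^2}\,\frac{|\Delta_iK|}{K}\,dP_X .\tag{9}$$

The next lemma shows that an observation which affects the weight function affects it on a large set.

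**Lemma 10.** *If $R$ has at most one element, then*
$$\sum_i\Big\|\big(|\Delta_iK^R|-\Lambda\sqrt n\,\|\Delta_iK^R\|\big)_+\Big\|^2\lesssim\Lambda^2\|K^R\|^2.$$

**Proof.** Fix the data, and write $K^R=\sigma\,\mathbb E_*[c_1\mathbf 1_L+c_0]$ with random $c_0,c_1\in[0,1]$. We first reduce to a small family of boxes.

Call a coordinate *heavy* if $L$ constrains it with $\mathbb P_*$-probability at least $n^{-12}$, and *light* otherwise. There are at most $Dn^{12}$ heavy coordinates. Replace $\mathbf 1_L$ by its Lebesgue average over the light coordinates.

The errors of this replacement for two independent trees are orthogonal in Lebesgue $L^2$, unless both leaves constrain a common light coordinate. That event has probability at most $Dn^{-12}$.

Next, round the remaining sides outward to a grid of mesh $n^{-12}$. The resulting boxes, together with the cube itself, form a family $\mathcal F$ with $\log|\mathcal F|\lesssim1$. Let $V_B$ be the coefficient that a tree assigns to $B\in\mathcal F$, and put $\pi_B=\mathbb E_*V_B$. Discard the boxes with $\pi_B<n^{-6}/|\mathcal F|$.

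These steps change $K^R$ and each $\Delta_iK^R$ by a function of squared norm $\lesssim n^{-12}$. The total over $i$ is $\lesssim\Lambda^2\|K^R\|^2$.

For each remaining box, Lemma 9 shows that $d_B=(\mathbb E_*[V_B\zeta_i]/\pi_B)_i$ is thin. Its part $d_B'$ is nonnegative, since $\zeta_i\ge-2\rho$. Hence
$$M_i=\sigma\sum_B\pi_Bd'_{B,i}\mathbf 1_B$$
is admissible. By (7) and Minkowski's inequality, $\Delta_iK^R=M_i+e_i$ with
$$\sum_i\|M_i\|^2\lesssim\|K^R\|^2,\qquad\sum_i\|e_i\|^2\lesssim\Lambda^2\|K^R\|^2.$$

If $\|M_i\|\le2\|e_i\|$, the $i$th term of the lemma is at most $9\|e_i\|^2$. Otherwise $\|\Delta_iK^R\|\ge\|M_i\|/2$, and (6) bounds that term by $2\|e_i\|^2+C\Lambda^2\|M_i\|^2$. Summing over $i$ completes the proof. ∎

### A.3 Leave-One-Out Sums

In the next lemma, functions take values in a Euclidean space. A superscript $R$ means that the function depends only on the observations outside $R$.

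**Lemma 11.** *(a) If each $h^R$ has mean zero under the law of $Z$, then*
$$\mathbb E\Big|\sum_jh^j(Z_j)\Big|^2\le\sum_j\mathbb E|h^j(Z_j)|^2+\sum_{j\ne k}\mathbb E|(h^j-h^{jk})(Z_j)|^2 .$$

*(b) Let $A>0$ be deterministic. Suppose that $\|g^R\|\lesssim A\|K^R\|$ for sets $R$ of one or two indices, and that $\sum_{k\ne j}\|g^j-g^{jk}\|^2\lesssim A^2\|K^j\|^2$. Then*
$$\mathbb E\Big|\frac1N\sum_j\xi_jg^j(X_j)\Big|^2\lesssim A^2.$$

**Proof.** (a) Let $j\ne k$. Integrating first over $Z_k$, and then over $Z_j$, shows that
$$\mathbb E\langle h^j(Z_j),h^k(Z_k)\rangle=\mathbb E\big\langle(h^j-h^{jk})(Z_j),(h^k-h^{jk})(Z_k)\big\rangle.$$
The Cauchy–Schwarz inequality gives the assertion.

(b) Apply (a) to $h^R(Z)=\xi\,g^R(X)/(\sqrt n\|K^R\|)$. We have
$$\Big\|\frac{g^j}{\|K^j\|}-\frac{g^{jk}}{\|K^{jk}\|}\Big\|\lesssim\frac{\|g^j-g^{jk}\|+A\|\Delta_kK^j\|}{\|K^j\|}.$$
By (8), it follows that $\mathbb E|\sum_jh^j(Z_j)|^2\lesssim A^2$. The sum in the statement differs from $\sum_jh^j(Z_j)$ by at most $\sum_j\delta_j|h^j(Z_j)|$. The second moment of this quantity is $\lesssim A^2$, because $\sum_j\delta_j^2\lesssim1$. ∎

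Put $u_j=w_j/N^j$ and $a_j=\min(u_j,\Lambda)$. Since $K^j$ is independent of $X_j$, we have $\mathbb E|u|^2=1$, and (6) gives
$$\mathbb E\sum_ju_j^2\mathbf 1\{u_j>\Lambda\}\le C\Lambda^2.$$
Moreover, $|w_j/N-a_j|\le2(u_j-a_j)+a_j\delta_j$. As $(\delta_j)$ is thin,
$$\mathbb E\sum_ja_j\delta_j\lesssim\Lambda,\qquad\mathbb E|w/N-a|_1\lesssim\Lambda,\qquad\mathbb E|w/N-a|^2\lesssim\Lambda^2.\tag{10}$$

**Lemma 12.** *Let $g$ be a deterministic function with $|g|\lesssim1$, and let $\bar g(X)=\mathbb E[g(Z)\mid X]$. Then*
$$\mathbb E\Big|\sum_j\frac{w_j^2}{N^2}\,g(Z_j)-\int\frac{K^2}{\|K\|^2}\,\bar g\,dP_X\Big|\lesssim\Lambda.$$

**Proof.** Let $\psi^R=K^R/\|K^R\|$ and $q^R=\min(\psi^R,\Lambda\sqrt n)^2$. By (10), we may replace $w_j^2/N^2$ with $a_j^2=q^j(X_j)/n$.

Apply Lemma 11(a) to the centered version of $q^Rg/n$. We have
$$\|q^j\|\le\Lambda\sqrt n,\qquad\|q^j-q^{jk}\|\le4\Lambda\sqrt n\,\frac{\|\Delta_kK^j\|}{\|K^j\|}.$$
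By (8), the sum is therefore within $\lesssim\Lambda$, in $L^2$, of $n^{-1}\sum_j\int q^j\bar g\,dP_X$.

Finally, (6) gives $\int|q^j-(\psi^j)^2|\,dP_X\le C\Lambda^2$, and (8) gives $n^{-1}\sum_j\|\psi^j-\psi\|\lesssim n^{-1/2}$. ∎

### A.4 Proof of Theorem 2

Define
$$F=\sum_jw_j\xi_j,\qquad F^i=\sum_{j\ne i}K^{ij}(X_j)\xi_j,\qquad G_i=\sum_{j\ne i}\xi_j\,\Delta_iK^j(X_j).$$
Then $F^i$ does not depend on $Z_i$, and $F-F^i=w_i\xi_i+G_i$. The term $G_i$ is the effect of observation $i$ through the weights of the other observations.

***Claim 1:*** $\mathbb E[|G|^2/N^2]\lesssim1$.

*Proof.* Apply Lemma 11(b) to $g^R=(\Delta_iK^R\,\mathbf 1\{i\notin R\})_i$. Its hypotheses hold with $A=1$ by (8). □

The vector $G/N$ need not be small. We show that it is nearly orthogonal to $(w_i\xi_i/N)_i$. Define the weights after deletion, and their capped versions, by
$$w_i^R=K^{R\cup i}(X_i)\mathbf 1\{i\notin R\},\qquad v_i^R=\min\big(w_i^R/|w^R|,\Lambda\big).$$
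They depend only on the observations outside $R$, and $[v^R]\le2\Lambda$. We write $v=v^\emptyset$.

***Claim 2:*** *If $R$ has at most one element, there are nonnegative thin vectors $(\theta_{ik})_k$ and a set $H$ with $|H|\lesssim1$ such that, for $i,k\notin R$,*
$$|v_i^R-v_i^{R\cup k}|\le v_i^R\theta_{ik}+v_i^{R\cup k}\mathbf 1\{k\in H\}.\tag{11}$$

*Proof.* Put $d_{ik}=1-w_i^{R\cup k}/w_i^R$. This is thin in $k$ by Lemma 9, the extra entry $d_{ii}$ being one. As in (9), the vector with entries $\delta'_k=\big|1-|w^{R\cup k}|/|w^R|\big|$ is thin. So $H=\{k:\delta_k'>1/2\}$ has size $\lesssim1$.

For $k\notin H$, deletion multiplies the uncapped normalized weight by $1+O(|d_{ik}|+\delta_k')$. For $k\in H$, the left side of (11) is at most $2\delta_k'v_i^R+v_i^{R\cup k}$. Take $\theta_{ik}=C(|d_{ik}|+\delta_k')$. □

***Claim 3:*** $\mathbb E\big|N^{-1}\sum_iv_i\xi_iG_i\big|\lesssim\Lambda$.

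*Proof.* Let $g^R=\sum_{i\notin R}\xi_iv_i^R\Delta_iK^R$. Then
$$\sum_iv_i\xi_iG_i=\sum_j\xi_jg^j(X_j)+\sum_{i\ne j}\xi_i\xi_j(v_i-v_i^j)\,\Delta_iK^j(X_j).\tag{12}$$

*The first sum in (12).* We verify the hypotheses of Lemma 11(b) with $A=\Lambda$. Lemma 9 gives $|g^R|\lesssim\Lambda K^R$ pointwise. Furthermore,
$$g^j-g^{jk}=\sum_{i\ne j}\xi_i(v_i^j-v_i^{jk})\Delta_iK^j+\sum_{i\ne j,k}\xi_iv_i^{jk}\Delta_i\Delta_kK^j .$$
By the second assertion of Lemma 9, the last term has Euclidean norm $\lesssim\Lambda K^j$ as a vector indexed by $k$.

For the other term, put $e_i^2=\sum_{k\ne j}(v_i^j-v_i^{jk})^2$. By (11),
$$e_i\lesssim v_i^j+\sum_{k\in H}v_i^{jk},$$
so $[e]\lesssim\Lambda$. Minkowski's inequality and Lemma 9 bound the Euclidean norm of this term by $\sum_i|\xi_i|e_i|\Delta_iK^j|\lesssim\Lambda K^j$. Lemma 11(b) therefore applies.

*The second sum in (12).* Apply (11) with $R=\emptyset$, and split each thin vector by (7). This gives $|v_i-v_i^j|\le A'_{ij}+A''_{ij}$, where the two arrays are nonnegative and
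$$\sum_i\Big(\sum_jA'_{ij}\Big)^2\lesssim1,\qquad\sum_{i,j}(A''_{ij})^2\lesssim\Lambda^2 .$$
The terms involving $H$ are included in $A'$.

Let $b_{ij}=|\Delta_iK^j(X_j)|/N$. Since $N\ge N^j/2$ and $K^j$, $K^{ij}$ are independent of $X_j$, (8) gives $\mathbb E\sum b_{ij}^2\lesssim1$. We also have $b_{ij}\le t_i+r_{ij}$, where
$$t_i=\Lambda\frac{\|\Delta_iK\|}{\|K\|},\qquad r_{ij}=\Lambda\frac{\|\Delta_i\Delta_jK\|}{\|K\|}+\frac{2\big(|\Delta_iK^j(X_j)|-\Lambda\sqrt n\|\Delta_iK^j\|\big)_+}{N^j}.$$
By (8) and Lemma 10, $|t|\lesssim\Lambda$ and $\mathbb E\sum r_{ij}^2\lesssim\Lambda^2$. The Cauchy–Schwarz inequality gives
$$\sum_{i\ne j}(A'_{ij}+A''_{ij})b_{ij}\lesssim|t|+\Big(\sum r_{ij}^2\Big)^{1/2}+\Lambda\Big(\sum b_{ij}^2\Big)^{1/2}.$$
The expectation of the right side is $\lesssim\Lambda$. □

***Claim 4:*** *With $Q_i=(F-F^i)/N$, we have $\mathbb E|Q|^2\lesssim1$ and $\mathbb E\big|\sum_ia_i\xi_iQ_i-1\big|\to0$.*

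*Proof.* The first assertion follows from Claim 1 and $\mathbb E[|w|^2/N^2]\le4$.

Lemma 12 with $g=\xi^2$, together with (10), shows that $\sum_ia_i\xi_i^2w_i/N\to1$ in $L^1$. Lemma 12 with $g=1$ gives
$$\mathbb E\big(|w|/N-1\big)^2\le\mathbb E\big||w|^2/N^2-1\big|\lesssim\Lambda.\tag{13}$$
Capping is a contraction, so (10) and (13) imply $\mathbb E|a-v|^2\lesssim\Lambda$. Claims 1 and 3 now give $\mathbb E|\sum_ia_i\xi_iG_i/N|\lesssim\Lambda^{1/2}$. □

*Stein's method.* Let $W=F/N$. Let $h$ be smooth and compactly supported, and let $\Phi(h)$ be its standard normal mean. The equation $f'(t)-tf(t)=h(t)-\Phi(h)$ has the solution
$$f(t)=e^{t^2/2}\int_{-\infty}^t\big(h(y)-\Phi(h)\big)e^{-y^2/2}\,dy.$$
For large $|t|$, this is a multiple of the Mills ratio. Hence $f$, $f'$, $f''$ and $tf'(t)$ are bounded. In particular,
$$|f(F^i/N^i)-f(F^i/N)|\le C\delta_i.$$

The variables $a_i$, $F^i$ and $N^i$ depend on $Z_i$ at most through $X_i$. Therefore $\mathbb E[a_i\xi_if(F^i/N^i)]=0$, and (10) gives
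$$\mathbb E[Wf(W)]=\mathbb E\sum_ia_i\xi_i\big(f(W)-f(W-Q_i)\big)+o(1).$$
Expand each difference to first order. The total remainder is $\lesssim\Lambda\,\mathbb E|Q|^2=o(1)$. By Claim 4,
$$\mathbb E[Wf(W)]=\mathbb Ef'(W)+o(1).$$
Thus $\mathbb Eh(W)\to\Phi(h)$, and $W\xrightarrow{D}N(0,1)$.

By (13), $|w|/N\to1$ in probability. By (10), $|w|_\infty/N\to0$ in probability. Finally,
$$\frac{\hat m-\bar m}{\tau}=\frac{\sum_j\sigma(X_j)\omega_j\xi_j}{\big(\sum_j\sigma^2(X_j)\omega_j^2\big)^{1/2}},$$
so (5) completes the proof. ∎

### A.5 Proof of Theorem 4

Since $|\hat w|^2\le|\hat w|_\infty=o_p(|\hat w|)$, we have $\tau=o_p(1)$. In particular $\hat m=O_p(1)$.

Write $Y_i-\hat m=\varepsilon_i+(m(X_i)-\hat m)$ and expand the square. Apply Lemma 12 and (5) with $g=\xi^2$, $g=\xi m/\sigma$ and $g=\xi/\sigma$. The last two functions have $\bar g=0$. We obtain
$$\frac{\hat\tau^2}{\tau^2}=1+\frac1{\tau^2}\sum_i\hat w_i^2\big(m(X_i)-\hat m\big)^2+o_p(1).$$
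Together with Theorem 2, this proves the first assertion.

Let $b$ be the left side of (2). Then $|\bar m-m(x)|\le b$, and the sum in the last display is at most
$$2b^2+2(\hat m-m(x))^2|\hat w|^2=o_p(\tau^2).$$
Slutsky's theorem gives the second assertion. ∎

### A.6 Proofs of the Negative Results

In both examples, $Y$ is a random sign independent of $X$, and the trees ignore the responses. All leaves of $x$ have the same probability $v$, with $sv\to\infty$ and $nv$ at least a positive power of $n$. There are at most $e^{O(\log^2n)}$ possible leaves.

By Chernoff's bound, with probability tending to one, every possible leaf contains $(1+o(1))nv$ observations, uniformly. On this event $\sum_j\omega_j\to1$. If the leaf is chosen independently of the data, symmetry also gives
$$\hat w_j=(1+o(1))\,\frac{\mathbb P_*(X_j\in L)}{nv}\quad\text{uniformly in }j.\tag{14}$$

**Proof of Proposition 3.** Let $X$ be uniform on $[0,1]^p$, and take
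$$p=n^3,\qquad x=(\tfrac14,\dots,\tfrac14),\qquad s\sim n^{0.9},\qquad D=\lfloor0.8\log_2n\rfloor.$$
A tree cuts $D$ coordinates at $1/2$, so $v=2^{-D}$. Call an observation *special* if its first coordinate is below $1/n$. If $\mathcal B$ contains a special observation, the tree uses coordinates $2,\dots,D+1$. Otherwise it chooses $D$ of the coordinates $2,\dots,p$ uniformly at random. The assumptions hold with $\beta=0.8$.

With probability tending to $1/e$, there is no special observation. For the randomly chosen leaf,
$$\int\mathbb P_*(z\in L)^2\,dz\le v^2+\frac{D^2}{p-1}.$$
On this event, (14) gives $\hat m=O_p(n^{-1/2})$.

On the complementary event, a total weight of order at least $s/n$ lies on the $O(nv)$ points of one leaf. Then $|\hat w|\ge cn^{-0.2}$, up to an event of vanishing probability. By the Paley–Zygmund inequality for the signs, tightness of $\hat m/\sigma_n$ forces $\sigma_n\ge c'n^{-0.2}$. Any limit law then has an atom at zero. ∎

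**Proof of Theorem 5.** Since $\beta\gamma_0>1$, there is $y\in(0,1)$ with $\beta\varphi(y^2)>1-y$. Choose $\theta$ slightly larger than $y^2$, and then $a<\min(y,1/2)$ so small that
$$\lambda:=\frac{y^2}{\theta(1-a)}<1,\qquad\beta a\,\varphi(\theta)>(1-y)\log\frac1{1-a}.\tag{15}$$
Put
$$D=\Big\lfloor\frac{\beta\log n}{\log(1/(1-a))}\Big\rfloor,\qquad p=\Big\lfloor\frac D{1-y}\Big\rfloor.$$
Let $X$ be uniform and let $x$ be the center of the cube. A tree chooses $D$ distinct coordinates uniformly at random and cuts each at $1-a$. Then $v=(1-a)^D\ge n^{-\beta}$. Replacing each covariate by the indicator that it exceeds $1-a$ gives the binary version.

Let $H_j\sim\operatorname{Bin}(p,a)$ count the coordinates of $X_j$ that exceed $1-a$. Then
$$\mathbb P_*(X_j\in L)=k(H_j),\qquad k(h)=\binom{p-h}D\Big/\binom pD,\qquad k(h+1)\le y\,k(h).$$

Let $h_0$ be the least integer with $n\,\mathbb P(H_1\le h_0)\ge1$. Chernoff's bound states that $\mathbb P(H_1\le tap)\le e^{-ap\varphi(t)}$ for $t<1$. Applied with $t$ slightly above $\theta$, it shows by (15) that $h_0-1\ge\theta ap$ for large $n$. Also $h_0\le\lceil ap\rceil\le p-D$, so $k(h_0)>0$.

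For $h\ge h_0-1$,
$$\frac{\mathbb P(H_1=h+1)}{\mathbb P(H_1=h)}\le\frac1{\theta(1-a)}.$$
Consequently, the number of indices with $H_j\le h_0$ is binomial with mean in $[1,C]$. Moreover,
$$\mathbb E\sum_jk(H_j)^2\mathbf 1\{H_j>h_0\}\le Ck(h_0)^2\sum_{l\ge1}\lambda^l .$$
By Markov's inequality, with probability at least $1/2$, that number lies between $1$ and $C'$ and the remaining indices contribute at most $C'k(h_0)^2$ to $\sum_jk(H_j)^2$. By (14), $|\hat w|_\infty/|\hat w|\ge c$ with probability bounded away from zero.

It follows that
$$\mathbb E(\hat m/\tau)^4=3-2\,\mathbb E\sum_j\frac{\hat w_j^4}{|\hat w|^4}\le3-c'.$$
The sixth moments are at most $15$, so convergence to $N(0,1)$ is impossible. Finally, $\hat m=o_p(1)$ and $|Y_j|=1$ give $\hat\tau/\tau\to1$ in probability. ∎

### A.7 Proofs of the Corollaries

**Proof of Corollary 6.** Only (F4) needs checking. Work on the cube as in Section A.2, and round the leaf outward to a grid of mesh $n^{-2}$. There are at most $(np)^{6D}$ possible results. Rounding adds probability at most $2C_0D/n^2\le\kappa/(16s)$.

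A fixed box of probability at most $\kappa/(8s)$ contains $\kappa$ or more of the building observations with probability at most $(e/8)^\kappa\le e^{-\kappa}$. Hence
$$\mathbb P\Big(P_X(L)<\frac\kappa{16s}\Big)\le(np)^{6D}e^{-\kappa}\le n^{-4}.\qquad∎$$

**Proof of Corollary 7.** The point $x$ is extreme, so Corollary 6 applies. It remains to verify (2).

Consider any of the $3^{|S|}$ cells obtained by fixing coordinates in $S$. Splitting an unfixed coordinate $k\in S$ reduces the population variance within the cell by $\theta_k^2/4$. Splitting a coordinate outside $S$ does not reduce it.

By Bernstein's inequality and a union bound, outside an event of probability $Cpe^{-cs}$, all empirical reductions are within $\min_k\theta_k^2/16$ of these values. Outside that event, all the children also contain a fixed fraction of the building sample, so these splits are admissible. The first $|S|$ splits leading to $x$ then fix all of $S$, and $m$ is constant on $L$.

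Therefore $\mathbb E\sum_j\omega_j|m(X_j)-m(x)|\le C'pe^{-cs}$. By (5) and (13), $|\omega|\ge cn^{-2}$ with probability tending to one. This gives (2). ∎
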